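\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Weak coupling for degenerate symbols of any order]{Weakly coupled eigenvalues of Schr\"odinger type operators with kinetic energy degenerate to arbitrary order}
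\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let the symbol $T=|P|^r$ vanish on a compact hypersurface. The weak coupling theorem of Hainzl and Seiringer for $T+\lambda V$ has four parts, two of which require $r<2$. We extend all four to every $r\ge1$, with optimal decay exponents for $V$. For the eigenvalues that are invisible at first order we replace the known bound by an exact law, which changes form at $r=3$. We also give a necessary and sufficient condition for the absence of weakly coupled bound states. The sufficient condition of Hainzl and Seiringer turns out to be valid precisely for $r<3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the negative eigenvalues $-e_j(\lambda)$ of
\begin{equation}
H_\lambda=T(-i\nabla)+\lambda V(x),\qquad T(p)=|P(p)|^r,\quad r\ge1,
\end{equation}
on $L^2(\R^n)$ as $\lambda\downarrow0$, when $P$ has a simple zero on a compact hypersurface $S$. The case $r=1$ arises in BCS theory \cite{FHNS}. The case $r=2$ describes rotons and spin-orbit coupled electrons. Conditions under which bound states exist for every $\lambda>0$ can be found in \cite{LSW,P,HHRV}.

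The main theorem of Hainzl and Seiringer \cite[Theorem~1]{HS} describes these eigenvalues by means of a compact operator $\V_S$ on $L^2(S)$. It assumes that $V$ is integrable and, in general, has a second moment. Its first two parts say that each eigenvalue $a_j<0$ of $\V_S$ gives a bound state with $\lambda f(e_j(\lambda))\to1/|a_j|$, for an explicit function $f$, and that the eigenfunctions converge. The last two parts are restricted to $r<2$. They say that all other eigenvalues satisfy
\begin{equation}\label{HS3}
f(e_j(\lambda))\ge c\lambda^{-2},
\end{equation}
and that, with $|\V|_S$ denoting the operator $\V_S$ for the potential $|V|$,
\begin{equation}\label{HS4}
\V_S\ge\delta|\V|_S\ \text{for some }\delta>0\quad\Longrightarrow\quad H_\lambda\ge0\ \text{for small }\lambda .
\end{equation}
For $r=1$ and smooth curved $S$, Cuenin and Merz \cite{CM} extended the first order law to potentials with $L^{(n+1)/2}$ decay. They obtained the second order under slightly faster decay.

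We treat the whole range $r\ge1$, for $P\in C^1$ and potentials of either sign. The first order law needs only the compactness of $|\V|_S$. If $\V_S$ has $N<\infty$ negative eigenvalues, we show that the next eigenvalues of $H_\lambda$ obey
\begin{equation}
\lambda^2f(e_{N+j}(\lambda))\,g(e_{N+j}(\lambda))\to1/w_j ,
\end{equation}
where the $w_j$ are the eigenvalues of an explicit operator on $\ker\V_S$. Here $g=1$ for $r<3$, while $g(e)\to\infty$ as $e\to0$ for $r\ge3$. We also count the weakly coupled bound states. It follows that \eqref{HS3} and \eqref{HS4} hold for all $r<3$, and we show that both fail for every $r\ge3$. In that range solutions of $Th=0$ with polynomial factors have to be taken into account, and they produce further families of eigenvalues (Theorem~\ref{thm2}). For curved $S$ the count is valid for $V\in L^q$ with $1\le q\le(n+1)/(2r)$. By Theorem~\ref{thm3} this exponent, like the other decay exponents we use, cannot be improved.

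The proofs rest on estimates for functions whose Fourier transform vanishes on $S$. In weighted $L^2$ spaces such estimates go back to Agmon \cite{A}. In Lebesgue spaces, for the sphere and $1<r<3$, they are due to Goldberg \cite{G}, whose use of the cancellation between the two sides of $S$ we follow. Traces of higher derivatives were studied in \cite{GS}. The endpoint $r=1$ was settled by Li, Song, Wang and Wang \cite{LSWW}, and we adapt their idea of subtracting a separable logarithm to all odd $r$. We foliate a neighborhood of $S$ by translates of pieces of $S$, as is common for dispersive equations. On the spectral side, our results have predecessors in Simon's treatment of $\int V=0$ in one dimension \cite{Si}, in Weidl's count of virtual bound states for indefinite perturbations \cite{W}, and in the hierarchy of eigenvalues of $(-\Delta)^l+\lambda V$ in \cite{AZ}.

\section{Main results}

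Let $n\ge2$ and $1\le r<\infty$. Let $P:\R^n\to\R$ be measurable and locally bounded, with compact zero set $S\neq\emptyset$. Throughout we assume that
\begin{itemize}
\item $P$ is $C^1$ near $S$, and $\nabla P\ne0$ on $S$;
\item $T=|P|^r$ has a positive lower bound outside each neighborhood of $S$;
\item $V\in L^1_{\rm loc}$ is real, not a.e.\ zero, and $|V|^{1/2}(T+1)^{-1/2}$ is compact.
\end{itemize}
Then $H_\lambda$ is defined as a form sum and its negative spectrum is discrete. We list its negative eigenvalues as $-e_1(\lambda)\le-e_2(\lambda)\le\dots$, and put $e_j(\lambda)=0$ if there are fewer than $j$. We write $V[\varphi,\psi]=\int V\bar\varphi\psi$ and $V[\psi]=V[\psi,\psi]$, and likewise for other functions in place of $V$.

With the unitary Fourier transform and surface measure $dS$, let
\begin{equation}
F_S\varphi=|\nabla P|^{-1/2}\hat\varphi\big|_S,\qquad \V_S=F_SVF_S^* .
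\end{equation}
Plancherel's theorem on hyperplanes gives the standard bound
\begin{equation}\label{AH}
\int_{|x-x_0|<R}|F_S^*u|^2\,dx\le CR\|u\|^2 .
\end{equation}
We measure the decay of $V$ by a number $m\ge0$, in one of two ways.
\begin{itemize}
\item[$(A_m)$] The operator $\jx^{m/2}|V|^{1/2}F_S^*:L^2(S)\to L^2(\R^n)$ is compact.
\item[$(B_m)$] $S$ is $C^\infty$ with nowhere vanishing Gaussian curvature, $q:=\frac{n+1}{2m+2}\ge1$, and $\sum_Q(\int_Q|V|)^q<\infty$, the sum running over the unit lattice cubes.
\end{itemize}
We write $(D_m)$ if at least one of them holds. Both become stronger as $m$ increases. Condition $(A_m)$ holds if $\jx^mV\in L^1$, since the operator is then Hilbert--Schmidt. By \eqref{AH} it also holds if $V=O(|x|^{-1-m-\eps})$ at infinity. By the Tomas--Stein theorem, $(B_0)$ implies $(A_0)$; see \cite{CM}.

Under $(A_0)$, let $a_1\le a_2\le\dots$ be the negative eigenvalues of $\V_S$, let $N\le\infty$ be their number, and put $a_j=0$ for $j>N$. For $\mu\ge0$ let
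\begin{equation}
f_\mu(e)=\int_{-1}^1\frac{|t|^\mu\,dt}{|t|^r+e},\qquad f=f_0,\qquad
g=\begin{cases}1,&r<3,\\ f_2,&r\ge3.\end{cases}
\end{equation}
As $e\to0$ we have $f_\mu(e)\sim c_\mu e^{-(r-1-\mu)/r}$ if $\mu<r-1$, where $c_\mu=2\pi/(r\sin\frac{(\mu+1)\pi}r)$. If $\mu=r-1$ then $f_\mu(e)\sim\frac2r\ln\frac1e$, and if $\mu>r-1$ then $f_\mu$ is bounded. We read $1/f(0)$ as $0$.

Suppose that $(D_{2k})$ holds for an integer $k\ge0$. Then the functions
\begin{equation}\label{waves}
x^\alpha\int_Se^{ix\cdot p}\,b(p)\,dS(p),\qquad|\alpha|\le k,\quad b\in C^\infty(\R^n),
\end{equation}
belong to $L^2(|V|):=L^2(\R^n,|V|dx)$. This is clear under $(A_{2k})$. Under $(B_{2k})$ it follows from H\"older's inequality, since they are $O(\jx^{k-(n-1)/2})$ and $2k+1<n/q$. Let $\Hh_k$ be their closed span in $L^2(|V|)$, and $\Hh_{-1}=\{0\}$. The index of a quadratic form, $\ind$, is the supremum of the dimensions of subspaces on which it is negative definite. Let $N_k$ be the index of $V[\cdot]$ on $\Hh_k$, so that $N_0=N$. Finally, put
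\begin{equation}
K=\lfloor(r-1)/2\rfloor,\qquad m_*=\min\{(r-1)/2,\,1\}.
\end{equation}

\begin{theorem}\label{thm1}
Let $1\le r<\infty$ and assume $(A_0)$.
\begin{itemize}
\item[(i)] If $j\le N$, then $e_j(\lambda)>0$ for all $\lambda>0$. For every $j$,
\begin{equation}\label{first}
\lim_{\lambda\to0}\frac1{\lambda f(e_j(\lambda))}=|a_j| .
\end{equation}
\item[(ii)] Let $j\le N$, and let $\psi_\lambda$ be an eigenfunction for $-e_j(\lambda)$, normalized in $L^2(|V|)$. Its distance in $L^2(|V|)$ from $F_S^*\ker(\V_S-a_j)$ tends to zero.
\item[(iii)] Let $N<\infty$. Assume $(A_m)$, or $(B_m)$ with $m\le(n-1)/4$. If $m\ge m_*$ and $m>0$, then
\begin{equation}\label{defW}
(u,\W u)=\lim_{e\to0}\frac1{g(e)}\int\frac{|\widehat{VF_S^*u}|^2}{T+e}\,dp
\end{equation}
defines a compact operator on $\ker\V_S$. Its positive eigenvalues $w_1\ge w_2\ge\dots$, continued by zeros, satisfy
\begin{equation}\label{second}
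\lim_{\lambda\to0}\frac1{\lambda^2f(e_{N+j}(\lambda))\,g(e_{N+j}(\lambda))}=w_j,\qquad j\ge1 .
\end{equation}
If instead $0\le m<m_*$, then $e_{N+1}(\lambda)=O(\lambda^{r/(r-1-m)})$.
\item[(iv)] Assume $(A_{r-1})$ or $(B_{r-1})$. If $r$ is an odd integer, replace the first alternative by $(A_m)$ for some $m>r-1$. For $h\in\Hh_K$ let $y_h$ be the component of $(\sgn V)h$ orthogonal to $\Hh_K$ in $L^2(|V|)$. Then
\[
\D[h]=\int\frac{\big|\widehat{|V|y_h}\big|^2}{T}\,dp
\]
is a bounded form on $\Hh_K$. The number $\mathcal N(\lambda)$ of negative eigenvalues of $H_\lambda$ is at least $N_K$ for all $\lambda>0$. For small $\lambda$, with indices taken on $\Hh_K$,
\begin{equation}\label{count}
\ind\big(V-\tfrac\lambda2\D\big)\le\mathcal N(\lambda)\le\ind\big(V-2\lambda\D\big).
\end{equation}
Hence $H_\lambda\ge0$ for small $\lambda$ if and only if $V[h]\ge\delta\D[h]$ on $\Hh_K$ for some $\delta>0$. It suffices that $V[h]\ge\delta|V|[h]$ on $\Hh_K$ for some $\delta>0$.
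\end{itemize}
\end{theorem}

For $r<3$ we have $g=1$ and $K=0$, so (iii) and (iv) contain \eqref{HS3} and \eqref{HS4}. In this range $\W$ is injective, so $w_j>0$ exactly for $j\le\dim\ker\V_S$. For $r\ge3$, the limit \eqref{defW} equals $\int_S|\nabla\hat\varphi|^2|\nabla P|^{-3}dS$ with $\varphi=VF_S^*u$, whenever $\hat\varphi\in C^1$. If $w_j>0$, then \eqref{second} says that $\ln(1/e_{N+j})\sim1/(2w_j\lambda^2)$ for $r=1$, and
\begin{equation}
e_{N+j}(\lambda)\sim\begin{cases}
(c_0w_j\lambda^2)^{r/(r-1)},&1<r<3,\\
\big(2c_0w_j\lambda^2\ln(1/\lambda)\big)^{3/2},&r=3,\\
(c_0c_2w_j\lambda^2)^{r/(2r-4)},&r>3 .
\end{cases}
\end{equation}

\begin{remark}
Theorem~\ref{thm1} covers all cases of \cite[Theorem~1]{HS}. The hypotheses made there give $(A_2)$ for non-radial $T$, $(A_1)$ for radial $T$ and $n=2$, and $(B_1)$ for radial $T$ and $n\ge3$.
\end{remark}

\begin{remark}
For the roton symbol $(|p|-p_0)^2$ on $\R^3$ and $V\in L^{3/2}$, the law \eqref{second} gives eigenvalues of order $\lambda^4$ as soon as $V\in L^{4/3}$. Part (iv) applies as soon as $V\in L^1$.
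\end{remark}

For $r\ge3$, part (iv) can yield bound states that $\V_S$ does not detect. The next theorem gives their size. We call $V$ \emph{nondegenerate on $\Hh_k$} if the compression of $\sgn V$ to $\Hh_k$ has a bounded inverse.

\begin{theorem}\label{thm2}
Let $1\le k\le K$, assume $(D_{2k})$, and let $V$ be nondegenerate on $\Hh_{k-1}$. If $N_{k-1}<j\le N_k$, then for small $\lambda$
\begin{equation}\label{higher}
0<c\le\lambda f_{2k}(e_j(\lambda))\le C .
\end{equation}
Thus $e_j(\lambda)\asymp\lambda^{r/(r-2k-1)}$ if $2k+1<r$, and $\ln(1/e_j(\lambda))\asymp1/\lambda$ if $2k+1=r$.
\end{theorem}

Generically, this accounts for all eigenvalues. Write $V_\pm=\max\{\pm V,0\}$.

\begin{corollary}
Let $V$ be as in Theorem~\ref{thm1}(iv). For all but countably many $\theta>0$, the potential $V_+-\theta V_-$ has the following property. If $j>N_K$, then $e_j(\lambda)=0$ for small $\lambda$. Otherwise \eqref{higher} holds with the least $k\ge0$ such that $j\le N_k$.
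\end{corollary}

\begin{proof}
Up to equivalence of norms, $\Hh_k$ does not depend on $\theta$. If $C_k$ is the compression of $1_{\{V<0\}}$ to $\Hh_k$, the form of $V_+-\theta V_-$ is represented by $1-(1+\theta)C_k$. If it is degenerate and has finite index, then $1/(1+\theta)$ is a spectral point of $C_k$ with only finitely many spectral points above it. This excludes countably many $\theta$. For the others apply \eqref{first}, Theorem~\ref{thm2} and \eqref{count}.
\end{proof}

Our last theorem shows that the threshold $r=3$ and the decay exponents are sharp.

\begin{theorem}\label{thm3}
Let $T(p)=|p^2-1|^r$ on $\R^n$, $n\ge2$.
\begin{itemize}
\item[(a)] There is a bounded, compactly supported $V$ with $N=0$ and $w_1>0$. In particular, \eqref{HS3} fails for every $r\ge3$.
\item[(b)] If $r\ge3$, there is a bounded, compactly supported $V$ with $\V_S\ge\frac13|\V|_S$ and $e_1(\lambda)>0$ for all $\lambda>0$.
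\item[(c)] Let $0\le m<r-1$. There is a bounded $V\in L^{(n+1)/(2m+2)}$ satisfying $(A_m)$ such that $V_-[h]\le\frac12V_+[h]$ on the span of the functions \eqref{waves} with $k=K$, and yet, for every $\gamma>r/(r-1-m)$, one has $e_1(\lambda)\ge\lambda^\gamma$ for small $\lambda$.
\item[(d)] If $r>1$, there is a bounded $V$, vanishing at infinity, such that $|V|^{1/2}F_S^*$ is bounded and $\V_S\ge0$, but $e_1(\lambda)\ge c\lambda^{r/(r-1)}$ for small $\lambda$.
\end{itemize}
\end{theorem}

By (c), neither $m_*$ in (iii) nor $r-1$ in (iv) can be lowered, and the power $r/(r-1-m)$ in (iii) cannot be raised. By (d), compactness cannot be replaced by boundedness in (i).

\begin{remark}
Some points remain open here. We do not treat (iii) for $r=1$, $m=0$, nor (iv) under $(A_{r-1})$ for odd $r$. We do not know the best form of (iii) under $(B_m)$ with $m>(n-1)/4$; this matters only if $n\le4$ and $r>(n+1)/2$. Theorem~\ref{thm2} gives orders of magnitude but not constants.
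\end{remark}

\section{Proofs}

For $0<e\le1$, equip the form domain $\Q$ of $T$ with the inner product $(\varphi,\psi)_e=(\varphi,(T+e)\psi)$. Let $\sigma_1(e)\ge\sigma_2(e)\ge\dots$ be the positive eigenvalues of the compact form $-V[\cdot]$ on this space, continued by zeros. They are continuous in $e$. The Birman--Schwinger principle says that $e_j(\lambda)>e$ if and only if $\lambda\sigma_j(e)>1$. Hence $e_1(\lambda)\to0$ as $\lambda\to0$, and for small $\lambda$
\begin{equation}\label{BS}
\lambda\sigma_j(e_j(\lambda))=1\quad\text{whenever }e_j(\lambda)>0 .
\end{equation}
If $\sigma_j$ is unbounded, then $e_j(\lambda)>0$ for all $\lambda>0$. So it suffices to study $\sigma_j(e)$ as $e\to0$. We often omit the argument $e$ of $f$ and $g$.

By a \emph{weight} we mean a function $U\ge0$, not a.e.\ zero, that satisfies $(A_0)$. We write $E$ for $F_S^*$ viewed as a map $L^2(S)\to L^2(U)$. Since $F_S^*u$ is real analytic, $E$ is injective and $E^*$ has dense range. The spaces $\Hh_k\subset L^2(U)$ are defined as before. If $U\le C|V|$, the natural map $\iota:\Q\to L^2(U)$ is bounded, and $\Res_e=\iota\iota^*$ satisfies
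\[
(y,\Res_ey)=\int\frac{|\widehat{Uy}|^2}{T+e}\,dp .
\]
The first lemma reduces this integral to one dimension, with almost no loss in the constant.

\begin{lemma}\label{lem1}
For $0<\eps\le\frac12$ there are $\delta\in(0,1]$, a neighborhood $\Omega$ of $S$, and finitely many vectors $\omega_\nu$ and real functions $b_\nu\in C_c^\infty(\R^n)$ with the following properties. Near $\supp b_\nu$, the surface $S$ is a graph in the direction $\omega_\nu$. For $\varphi\in L^1(\R^n)$ put
\[
\Phi(\tau)=\big(b_\nu\,\hat\varphi(\cdot+\tau\omega_\nu)\big|_S\big)_\nu\in\bigoplus_\nu L^2(S),\qquad
X_e=\int_{-\delta}^\delta\frac{\|\Phi(\tau)\|^2}{|\tau|^r+e}\,d\tau .
\]
Then $(1+\eps)^{-1}\|F_S\varphi\|^2\le\|\Phi(0)\|^2\le(1+\eps)\|F_S\varphi\|^2$, and
\begin{equation}\label{red}
\frac1{1+\eps}\int_\Omega\frac{|\hat\varphi|^2}{T+e}\,dp\le X_e\le(1+\eps)\int_{\R^n}\frac{|\hat\varphi|^2}{T+e}\,dp .
\end{equation}
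\end{lemma}

For $\varphi=Uy$ with $y$ of compact support we have
\begin{equation}\label{Phi}
\Phi_\nu(\tau)=b_\nu|\nabla P|^{1/2}E^*\big(e^{-i\tau\omega_\nu\cdot x}y\big),
\end{equation}
and this formula defines $\Phi$ for all $y\in L^2(U)$. If $U\le C|V|$, it follows by density that
\begin{equation}\label{red2}
(1+\eps)^{-1}X_e\le(y,\Res_ey)\le(1+\eps)X_e+C_\eps\|y\|^2 .
\end{equation}
Let $\Omega_0$ be the neighborhood for $\eps=\frac12$. By \eqref{red}, \eqref{Phi} and duality, every weight satisfies
\begin{equation}\label{low}
U\big[1_{\Omega_0}(-i\nabla)\psi\big]\le C\|U^{1/2}F_S^*\|^2f(e)\|\psi\|_e^2 ,
\end{equation}
with $C$ independent of $U$.

\begin{lemma}\label{lem2}
Let the weight $U$ satisfy $(D_\mu)$, let $0\le 2k\le\mu$, and let $y\perp\Hh_{k-1}$. Then $\Phi(\tau)=\tau^k\Psi(\tau)$, where $\Psi$ is continuous and $\|\Psi(\tau)\|\le C\|y\|$. If $y\perp\Hh_k$, then $\Psi(0)=0$. There is a measure $\Lambda$ on $[1,\infty)$ with $\int s^{\mu-2k}d\Lambda\le C\|y\|^2$ such that, for every $\eta>0$,
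\begin{equation}\label{sym}
\Big|\frac{\|\Psi(\tau)\|^2+\|\Psi(-\tau)\|^2}2-\|\Psi(0)\|^2\Big|\le\eta\|\Psi(0)\|^2+C_\eta\int\min\{1,\tau^2s^2\}\,d\Lambda(s).
\end{equation}
If $U$ satisfies $(B_{2k})$ and $y\perp\Hh_k$, then moreover
\begin{equation}\label{end}
\int_{-\delta}^\delta\|\Psi(\tau)\|^2\frac{d\tau}{|\tau|}\le C\|y\|^2 .
\end{equation}
\end{lemma}

We defer the proofs of Lemmas~\ref{lem1} and~\ref{lem2} to the end of the paper, and first derive the bounds that we need.

\begin{proposition}\label{prop}
Let $U\le C|V|$ be a weight.
\begin{itemize}
\item[(a)] $\Res_e/f(e)\to EE^*$ in norm as $e\to0$.
\item[(b)] Let $U$ satisfy $(D_\mu)$ with $0<\mu\le2$. Put $G=1$ if $\mu=r-1<2$, and $G=f_\mu$ otherwise. For every $\eps>0$,
\[
\Res_e\le(1+\eps)fEE^*+C_\eps G,\qquad fEE^*\le(1+\eps)\Res_e+C_\eps G .
\]
\item[(c)] Let $U$ satisfy $(D_{2k})$ with $k\le K$, and let $y\perp\Hh_{k-1}$. Then $(y,\Res_ey)\le Cf_{2k}\|y\|^2$. The limit of $(y,\Res_ey)/f_{2k}$ exists and lies within a factor $1+\eps$ of $\|\Psi(0)\|^2$.
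\item[(d)] If $U$ decays as in Theorem~\ref{thm1}(iv) and $y\perp\Hh_K$, then $(y,\Res_ey)\le C\|y\|^2$.
\end{itemize}
\end{proposition}

\begin{proof}
For $k\le K$, the measures $f_{2k}^{-1}\tau^{2k}(|\tau|^r+e)^{-1}d\tau$ on $[-\delta,\delta]$ converge weakly to the unit mass at $0$. Since $E$ is compact, \eqref{Phi} gives $\Phi(\tau)\to\Phi(0)$ as $\tau\to0$, uniformly for $\|y\|\le1$. As $\eps$ is arbitrary, (a) follows from \eqref{red2}. Part (c) follows in the same way from the continuity of $\Psi$.

For (b), integrate \eqref{sym} with $k=0$ against $(|\tau|^r+e)^{-1}$, and use \eqref{red2} together with
\[
\int_{-\delta}^\delta\frac{\min\{1,\tau^2s^2\}}{|\tau|^r+e}\,d\tau\le Cs^\mu G(e).
\]
This bound follows by scaling if $\mu=r-1<2$, and from $\min\{1,\tau^2s^2\}\le|\tau s|^\mu$ otherwise.

For (d), take $k=K$, so that $\Psi(0)=0$ and $1\le r-2K<3$. The integral of $|\tau|^{2K-r}\min\{1,\tau^2s^2\}$ over $[-\delta,\delta]$ is at most $Cs^{r-1-2K}$ if $r>2K+1$, and at most $C\ln(2s)$ if $r=2K+1$. So \eqref{sym} bounds $X_e$ in all cases except $(B_{r-1})$ with $r=2K+1$. That case is \eqref{end}.
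\end{proof}

Trial functions are supplied by the following observation.

\begin{lemma}\label{lem3}
Assume $(D_{2k})$ with $k\le K$, and let $h$ be a linear combination of the functions \eqref{waves}. For small $e$ there are $\psi_e\in\Q$, linear in $h$, such that $\psi_e\to h$ in $L^2(|V|)$ and $\|\psi_e\|_e^2=O(1/f_{2k}(e))$.
\end{lemma}

\begin{proof}
Take $\zeta$ with $\hat\zeta\in C_c^\infty$ and $\zeta(0)=1$, and put $h_l=\zeta(2^{-l}x)h$. Then $h_l\to h$ in $L^2(|V|)$. By \eqref{AH}, $\|h_l\|_2^2\le C2^{(2k+1)l}$. For large $l$ we have $T\le C2^{-rl}$ on $\supp\hat h_l$. Let $L=\lfloor r^{-1}\log_2(1/e)\rfloor$. If $2k+1<r$, take $\psi_e=h_L$. If $2k+1=r$, then $|(h_l,h_{l'})_e|\le C2^{-r|l-l'|/2}$ for $L/2\le l,l'\le L$. In this case let $\psi_e$ be the average of these $h_l$; it satisfies $\|\psi_e\|_e^2\le C/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(i) and (ii)]
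Take $U=|V|$ and $J=\sgn V$. The $\sigma_j(e)$ are the positive eigenvalues of $-\iota^*J\iota$, hence of $-\Res_e^{1/2}J\Res_e^{1/2}$. After division by $f$, this operator converges in norm to $-(EE^*)^{1/2}J(EE^*)^{1/2}$, by Proposition~\ref{prop}(a). The limit has the same nonzero eigenvalues as $-E^*JE=-\V_S$. Thus $\sigma_j(e)/f(e)\to|a_j|$, and \eqref{BS} gives (i).

With $e=e_j(\lambda)$, the eigenvalue equation gives $\psi_\lambda=-\lambda\Res_eJ\psi_\lambda$ in $L^2(|V|)$. Put $u_\lambda=a_j^{-1}E^*J\psi_\lambda$. By (i) and Proposition~\ref{prop}(a), $\psi_\lambda-Eu_\lambda\to0$. Hence $(\V_S-a_j)u_\lambda=E^*J(Eu_\lambda-\psi_\lambda)\to0$. Since $a_j$ is an isolated eigenvalue, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(iii)]
The case $m=0<m_*$ follows from (i), so let $m>0$. If $m\ge m_*$, we lower $m$ to $m_*$ when $r>1$, and to a positive number at most $\frac14$ when $r=1$.

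\emph{Step 1: Factorization of $|V|$.} In case $(A_m)$ let $\rho=\jx^m$. In case $(B_m)$ let $\rho=(\int_Q|V|)^{-m/(m+1)}$ on each unit cube $Q$ with $\int_Q|V|>0$, and $\rho=1$ elsewhere. In both cases $\inf\rho>0$, the function $W_1=\rho|V|$ satisfies $(D_0)$, and $W_2=|V|/\rho$ satisfies $(D_{2m})$. From now on $U=W_2$, and $G$ is as in Proposition~\ref{prop}(b) with $\mu=2m$. Note that $G=o(f)$, and that $G\asymp g$ if $m\ge m_*$.

By Douglas' lemma \cite{D}, an inequality $AA^*\le BB^*+c^2$ implies $A=BX+Y$ with $\|X\|\le1$ and $\|Y\|\le c$. Proposition~\ref{prop}(b) therefore yields linear maps $\Gamma_e:\Q\to L^2(S)$ and $\Theta_e:L^2(S)\to\Q$, of norm at most $1+\eps$, such that
\begin{equation}\label{doug}
W_2\big[\psi-\sqrt fF_S^*\Gamma_e\psi\big]\le C_\eps G\|\psi\|_e^2,\qquad
W_2\big[\Theta_ez-\sqrt fF_S^*z\big]\le C_\eps G\|z\|^2 .
\end{equation}

\emph{Step 2: Expansion of the potential energy.} Call an $e$-dependent pair $(\psi,z)\in\Q\times L^2(S)$ \emph{admissible} if $\|\psi\|_e+\|z\|=O(1)$ and $\chi:=\psi-\sqrt fF_S^*z$ satisfies $W_2[\chi]=O(G)$. We claim that then
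\begin{equation}\label{exp}
V[\psi]=f\,(z,\V_Sz)+2\sqrt f\re V[F_S^*z,\chi]+o\big(\sqrt{fG}\big).
\end{equation}
We must show that $|V|[\chi]=o(\sqrt{fG})$. The part of $\psi$ with momenta outside $\Omega_0$ is bounded in $L^2(|V|)$. Let $\chi_0$ be $\chi$ with this part removed, so that $W_2[\chi_0]=O(G)$. For $L>0$, Schwarz's inequality and \eqref{low} give
\begin{align*}
|V|[\chi_0]&\le L\,W_2[\chi_0]+(1_{\{\rho>L\}}W_1)[\chi_0]^{1/2}\,W_2[\chi_0]^{1/2}\\
&\le CLG+C\|1_{\{\rho>L\}}W_1^{1/2}F_S^*\|\sqrt{fG}.
\end{align*}
By compactness the last norm tends to zero as $L\to\infty$. This proves \eqref{exp}. Schwarz's inequality also gives
\begin{equation}\label{cross}
|V[F_S^*v,\chi]|\le C\sqrt G\,\|W_1^{1/2}F_S^*v\|,\qquad v\in L^2(S).
\end{equation}

Let $\mathcal L_-$ be the negative spectral subspace of $\V_S$. If $\|\psi\|_e=1$ and $\Gamma_e\psi\perp\mathcal L_-$, then \eqref{doug}--\eqref{cross} give $V[\psi]\ge-C\sqrt{fG}$. Hence $\sigma_{N+1}(e)\le C\sqrt{fG}$. For $m<m_*$ this is $O(e^{-(r-1-m)/r})$, and \eqref{BS} proves the last assertion of (iii).

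Now let $m\ge m_*$ and replace $G$ by $g$. By \eqref{BS}, we have to show that
\begin{equation}\label{goal}
\sigma_{N+j}(e)\big/\sqrt{fg}\to\sqrt{w_j}.
\end{equation}

\emph{Step 3: Two almost orthogonal families.} For $y\in L^2(W_2)$ put $\alpha_ey=f^{-1/2}\iota^*y$. Proposition~\ref{prop}(a) and $g=o(f)$ show that, for admissible pairs,
\begin{equation}\label{alpha}
\|\alpha_ey\|_e\to\|E^*y\|,\qquad(\alpha_ey,\psi)_e=(E^*y,z)+o(1).
\end{equation}
For $u\in\ker\V_S$ put $y_u=\rho(\sgn V)F_S^*u$ and $\beta_eu=g^{-1/2}\iota^*y_u$. Then $\|y_u\|=\|W_1^{1/2}F_S^*u\|$, $W_2y_u=VF_S^*u$, and $y_u\perp\Hh_0$. For admissible pairs,
\begin{equation}\label{beta}
V[F_S^*u,\chi]=V[F_S^*u,\psi]=\sqrt g\,(\beta_eu,\psi)_e .
\end{equation}
The expression under the limit in \eqref{defW} is $\|\beta_eu\|_e^2$. It is at most $C\|y_u\|^2$ by Proposition~\ref{prop}(b). It converges, by monotonicity if $r<3$ and by Proposition~\ref{prop}(c) if $r\ge3$. So $\W$ exists and is compact.

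We claim that for every $\eps>0$ there are $\gamma_eu\in\Q$ with
\begin{equation}\label{gamma}
W_2[\gamma_eu]=O(g),\qquad\limsup_{e\to0}\|\beta_eu-\gamma_eu\|_e\le\eps\|u\| .
\end{equation}
If $r<3$, take $\gamma_eu=1_{\{T>\eta\}}(-i\nabla)\beta_eu$ with $\eta$ small. If $r\ge3$, apply Lemma~\ref{lem1} with a small parameter $\eta$, and Lemma~\ref{lem2} with $k=1$ and $y=y_u$. Choose $v=(v_\nu)$ with $v_\nu\in C^\infty(\R^n)$ and $\|v-\Psi(0)\|\le\eta$, and let
\[
\gamma_eu(x)=\frac1{\sqrt g}\sum_\nu\int_{-\delta}^\delta\frac{\tau e^{i\tau\omega_\nu\cdot x}}{|\tau|^r+e}\,d\tau\int_Se^{ix\cdot p}\,b_\nu v_\nu\,\frac{dS}{(2\pi)^{n/2}} .
\]
By symmetry only the sine contributes to the $\tau$-integral, which is therefore at most $g|\omega_\nu\cdot x|$ in modulus. Since $W_2$ satisfies $(D_2)$, we get $W_2[\gamma_eu]=O(g)$. For $\varphi\in L^1$, and by continuity for $\varphi=W_2y$,
\[
\int\bar\varphi\,\gamma_eu\,dx=\frac1{\sqrt g}\int_{-\delta}^\delta\frac{\tau\,(\Phi(\tau),v)}{|\tau|^r+e}\,d\tau .
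\]
By Schwarz's inequality, \eqref{red} and duality, $\|\gamma_eu\|_e^2\le(1+\eta)\|v\|^2$. Taking $\varphi=W_2y_u$ gives $(\beta_eu,\gamma_eu)_e\to(\Psi(0),v)$. Finally, $(u,\W u)$ lies within a factor $1+\eta$ of $\|\Psi(0)\|^2$. Hence $\limsup\|\beta_eu-\gamma_eu\|_e^2=O(\eta)$, and \eqref{gamma} follows.

Since $(\gamma_eu,0)$ is admissible, \eqref{alpha} and \eqref{gamma} imply
\begin{equation}\label{orth}
(\alpha_ey,\beta_eu)_e\to0 .
\end{equation}

\emph{Step 4: Upper bound in \eqref{goal}.} Let $u_i$ be orthonormal eigenvectors of $\W$ for the positive $w_i$. Consider a sequence $e\to0$ with $\sigma_{N+j}(e)>0$. By the min--max principle there are $\psi_e$ with $\|\psi_e\|_e=1$ and $-V[\psi_e]\ge\sigma_{N+j}(e)$, such that $z_e=\Gamma_e\psi_e$ is orthogonal to $\mathcal L_-$ and to the $u_i$ with $i<j$. Pass to a subsequence along which $z_e\rightharpoonup u$.

By \eqref{exp} and \eqref{cross}, $0\le(z_e,\V_Sz_e)\le C\sqrt{g/f}\to0$. Hence $u\in\ker\V_S$, and $(u,\W u)\le w_j\|u\|^2$. By compactness, $W_1^{1/2}F_S^*(z_e-u)\to0$. So \eqref{exp}, \eqref{cross} and \eqref{beta} give
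\[
\sigma_{N+j}(e)\big/\sqrt{fg}\le2|(\beta_eu,\psi_e)_e|+o(1).
\]
Let $\|E^*y\|=1$. By \eqref{alpha}, \eqref{orth} and Bessel's inequality,
\[
\limsup|(\beta_eu,\psi_e)_e|^2\le(u,\W u)\big(1-|(E^*y,u)|^2\big).
\]
As $E^*$ has dense range, we obtain $\|u\|\le1$ from \eqref{alpha}, and the left side is at most $w_j\|u\|^2(1-\|u\|^2)\le w_j/4$. This is the upper bound.

\emph{Step 5: Lower bound in \eqref{goal}.} We may assume $w_j>0$. Let $\mathcal L_j$ be the span of $u_1,\dots,u_j$, and choose $\gamma_e$ in \eqref{gamma} linear on $\mathcal L_j$. For a unit vector $z=u_-+u\in\mathcal L_-\oplus\mathcal L_j$ put
\[
\psi=\Theta_ez-\gamma_e\W^{-1/2}u .
\]
The pairs $(\Theta_ez,z)$ and $(\psi,z)$ are admissible. If $\|E^*y-z\|\le\eps$, then \eqref{alpha} and $\|\Theta_e\|\le1+\eps$ give $\limsup\|\Theta_ez-\alpha_ey\|_e^2\le C\eps$. With \eqref{gamma} and \eqref{orth} we conclude that, for small $e$,
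\[
\|\psi\|_e^2\le2+C\sqrt\eps,\qquad\re(\beta_eu,\psi)_e\le-(u,\W^{1/2}u)+C\sqrt\eps .
\]
Here $C$ does not depend on $\eps$. The bounds are uniform in $z$ because the dimension is finite. By \eqref{exp}, \eqref{cross} and \eqref{beta},
\begin{align*}
V[\psi]\big/\sqrt{fg}&\le-c\sqrt{f/g}\,\|u_-\|^2+C_\eps\|u_-\|-2\sqrt{w_j}\,\|u\|^2+C\sqrt\eps+o(1)\\
&\le-2\sqrt{w_j}+C\sqrt\eps+o(1),
\end{align*}
where we used $f/g\to\infty$. For small $\eps$ the linear map $z\mapsto\psi$ is therefore injective, and its range is a trial space of dimension $N+j$. Letting $e\to0$ and then $\eps\to0$ completes the proof of \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(iv)]
Take $U=|V|$ and $J=\sgn V$, and let $\Pi$ be the orthogonal projection onto $\Hh_K^\perp$. By Proposition~\ref{prop}(d) and monotone convergence,
\[
My=T^{-1/2}\,\widehat{|V|\Pi y}
\]
defines a bounded operator $M:L^2(|V|)\to L^2(\R^n)$. Thus $\D[h]=\|MJh\|^2$ is bounded. For $\psi\in\Q$ put $h=(1-\Pi)\psi$ and $z=T^{1/2}\hat\psi$. Then $\Pi\psi=M^*z$, so
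\begin{equation}\label{form}
(\psi,H_\lambda\psi)=\|z\|^2+\lambda V[M^*z]+2\lambda\re(MJh,z)+\lambda V[h].
\end{equation}

The map $\psi\mapsto(h,z)$ is injective, and its range is dense in $\Hh_K\oplus L^2(\R^n)$. Indeed, the closure of the range contains $\Hh_K\oplus\{0\}$ by Lemma~\ref{lem3}, and the functions $T^{1/2}\hat\psi$ are dense in $L^2$. Therefore $\mathcal N(\lambda)$ equals the index of the bounded form \eqref{form} on $\Hh_K\oplus L^2$.

Setting $z=0$ gives $\mathcal N(\lambda)\ge N_K$. If $\lambda\|M\|^2\le\frac12$, the sum of the first two terms in \eqref{form} lies between $\frac12\|z\|^2$ and $2\|z\|^2$. Completing the square in $z$ in the two resulting forms gives \eqref{count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Since $j\le N_k$, the span of the functions \eqref{waves} contains a $j$-dimensional space on which $V[\cdot]$ is negative definite. Lemma~\ref{lem3} then gives $\sigma_j(e)\ge cf_{2k}(e)$ for small $e$.

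For the converse, let $\Pi$ project onto $\Hh_{k-1}^\perp$ in $L^2(|V|)$. By Proposition~\ref{prop}(c) and duality, $\|\Pi\psi\|^2\le Cf_{2k}\|\psi\|_e^2$. Impose $N_{k-1}$ linear conditions on $\psi$ so that $h=(1-\Pi)\psi$ lies in the positive spectral subspace of the compression of $\sgn V$. By nondegeneracy,
\[
V[\psi]\ge c\|h\|^2-2\|h\|\|\Pi\psi\|-\|\Pi\psi\|^2\ge-C\|\Pi\psi\|^2 .
\]
Hence $\sigma_j(e)\le Cf_{2k}(e)$ for $j>N_{k-1}$. Now use \eqref{BS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $\kappa=n/2-1$ and $t=|x|$. For $s\ge0$ the Bessel function $J_s$ is positive on $(0,2]$, and $J_{s+1}/J_s$ is strictly increasing there. The latter is seen from $J_{s+1}(t)/J_s(t)=\sum_i2t/(j_{s,i}^2-t^2)$, where $j_{s,i}$ are the positive zeros of $J_s$. Put $\vartheta(t)=tJ_{\kappa+1}(t)/J_\kappa(t)$. For $0<\eta\le\frac12$ let
\[
V=\frac1{tJ_\kappa(t)^2}\Big(\frac1\eta1_{[3/2,\,3/2+\eta]}(t)-2\theta\,1_{[1/2,\,1]}(t)\Big).
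\]
Then $\int VJ_\kappa^2\,\xi\,t\,dt$ is the mean of $\xi(t)$ over the outer interval minus $\theta$ times its mean over the inner one. On spherical harmonics of degree $l$, the operator $\V_S$ is a positive multiple of this quantity for $\xi=(J_{\kappa+l}/J_\kappa)^2$.

For (a) take $\theta=1$. Then $\V_S\ge0$, and its kernel consists of the constants. So $w_1>0$ if $r<3$. The radial derivative of $\widehat{VF_S^*1}$ on $S$ is a nonzero multiple of $\int VJ_\kappa^2\,\vartheta\,t\,dt>0$. So $w_1>0$ for $r\ge3$ too.

For (b) take $\theta=\frac12$. Then $V_-[\cdot]\le\frac12V_+[\cdot]$ on $\Hh_0$, which means $\V_S\ge\frac13|\V|_S$. With $h_0=t^{-\kappa}J_\kappa(t)$, the function
\[
h=\vartheta(\tfrac32)h_0+x\cdot\nabla h_0=\big(\vartheta(\tfrac32)-\vartheta(t)\big)h_0
\]
lies in $\Hh_1$, and $V[h]<0$ if $\eta$ is small. Thus $N_K\ge1$, and Theorem~\ref{thm1}(iv) applies.

For (c) and (d) we use a variant of a classical inequality of Malgrange and H\"ormander; cf.\ \cite[Chapter~X]{H}. If $Z\ne0$ is a polynomial of degree at most $d$, and $h$ is smooth with $Z(-i\nabla)h=0$, then
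\begin{equation}\label{obs}
\int_{\El}|h|^2\le C_{n,d}\int_{2\El\setminus\El}|h|^2
\end{equation}
for every solid ellipsoid $\El$ and its concentric double $2\El$.

To prove this we may assume, by an affine change of variables, that $\El$ is the unit ball. Take $\chi\in C_c^\infty(2\El)$ equal to $1$ on $\El$. Leibniz' rule gives
\[
Z\,\widehat{\chi h}=\sum_{0<|\alpha|\le d}c_\alpha\,(\partial^\alpha Z)\,\widehat{h\,\partial^\alpha\chi}\qquad\text{on }\mathbb C^n,
\]
with universal constants $c_\alpha$. For $p\in\R^n$ let $\tilde Z=|Z(p+z_0)|$ be the maximum of $|Z(p+z)|$ over complex $|z|\le1$. On this ball $|\partial^\alpha Z|\le C\tilde Z$. The polynomial $s\mapsto Z(p+sz_0)$ has at most $d$ zeros, so its modulus is at least $c_d\tilde Z$ on some circle $|s|=s_0\le1$. The maximum principle now bounds $|\widehat{\chi h}(p)|$ by $C\sum_\alpha\sup_{|z|\le1}|\widehat{h\,\partial^\alpha\chi}(p+z)|$. Each supremum is controlled by the $L^2$ norm over $|z|\le2$. Squaring, integrating in $p$ and using Plancherel's theorem gives \eqref{obs}.

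Let $R_k=2^k$. Let $\El_k$ have semi-axes $R_k^{1/2},\dots,R_k^{1/2},R_k$ and center $(0,\dots,0,10R_k)$. The sets $2\El_k$ are disjoint. With $d=2K+2$ and $c=1/(2C_{n,d})$ put
\[
V=\sum_{k\ge1}v_k\big(1_{2\El_k\setminus\El_k}-c\,1_{\El_k}\big).
\]
The functions \eqref{waves} with $|\alpha|\le K$ solve $(\Delta+1)^{K+1}h=0$. So \eqref{obs} gives $V_-[h]\le\frac12V_+[h]$ on their span. Let $\psi$ be $e^{ix_n}$ times a fixed bump function rescaled to $\El_k$. Then $(\psi,T\psi)\le CR_k^{-r}\|\psi\|^2$, and hence
\begin{equation}\label{knapp}
e_1(\lambda)\ge c\lambda v_k-CR_k^{-r}\qquad\text{for all }k .
\end{equation}

For (c) take $v_k=k^{-2}R_k^{-1-m}$. Then $(A_m)$ follows from \eqref{AH}, and $V\in L^{(n+1)/(2m+2)}$ because $|\El_k|=CR_k^{(n+1)/2}$. Choosing $R_k^{-r}\asymp\lambda^\gamma$ in \eqref{knapp} proves (c).

For (d) take $v_k=1/R_k$. Then \eqref{knapp} gives $e_1(\lambda)\ge c'\lambda^{r/(r-1)}$. The operators $Y_k=v_k^{1/2}1_{2\El_k}F_S^*$ are compact, and uniformly bounded by \eqref{AH}. Multiplication by $e^{ia\cdot p}$ tends weakly to zero on $L^2(S)$ as $|a|\to\infty$. We can therefore translate the sets $2\El_k$ one after another, keeping them disjoint, so that $\|Y_kY_l^*\|\le2^{-k-l}$ for $k\ne l$. The block matrix $(Y_kY_l^*)$ is then bounded, and so is $|V|^{1/2}F_S^*$. The translations affect neither \eqref{knapp} nor the inequality $\V_S\ge0$.
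\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem1}]
Let $\eta>0$ be small. For $p_0\in S$, the vector $\omega=\nabla P(p_0)/|\nabla P(p_0)|^2$ satisfies $|\omega\cdot\nabla P-1|\le\eta$ on a ball around $p_0$. Cover $S$ by finitely many such balls $O_\nu$, with vectors $\omega_\nu$. Choose real $b_\nu\in C_c^\infty(O_\nu)$ with $|\nabla P|\sum b_\nu^2=1+O(\eta)$ on $S$. This gives the bounds on $\Phi(0)$.

For small $\delta$, the segments $\{p+\tau\omega_\nu:|\tau|<\delta\}$ with $p\in S\cap\supp b_\nu$ stay in $O_\nu$. For fixed $\nu$ they are disjoint, because $P$ increases strictly in the direction $\omega_\nu$ on $O_\nu$. On them $P=\tau(1+O(\eta))$, and the volume element is
\[
\frac{\omega_\nu\cdot\nabla P(p)}{|\nabla P(p)|}\,dS\,d\tau=\frac{1+O(\eta)}{|\nabla P(p)|}\,dS\,d\tau .
\]
Hence $X_e=(1+O(\eta))\int\chi|\hat\varphi|^2(T+e)^{-1}dp$. Here $\chi=\sum\chi_\nu$, where $\chi_\nu(p+\tau\omega_\nu)=|\nabla P(p)|b_\nu(p)^2$ on the segments and $\chi_\nu=0$ elsewhere.

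The function $\chi$ is continuous at the points of $S$, so $\chi=1+O(\eta)$ near $S$. Decreasing $\delta$ decreases $\chi$ and shrinks its support towards $S$, but leaves it unchanged in some neighborhood of $S$. For small $\delta$ we thus have $\chi\le1+O(\eta)$ everywhere, and $\chi\ge1-O(\eta)$ on a neighborhood $\Omega$ of $S$. This proves \eqref{red}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem2}]
It suffices to treat one component, so we drop the index $\nu$.

\emph{Case $(A_\mu)$.} Write $e^{-is}$ minus its Taylor polynomial of degree $k-1$ as $s^k\xi(s)$. The function $\xi$ is bounded and Lipschitz. Let $t=\omega\cdot x$. Since $y\perp\Hh_{k-1}$, formula \eqref{Phi} gives $\Phi(\tau)=\tau^k\Psi(\tau)$ with
\[
\Psi(\tau)=b\,|\nabla P|^{1/2}\big(\jx^{\mu/2}E\big)^*\big(\jx^{-\mu/2}t^k\xi(\tau t)y\big).
\]
This function is bounded by $C\|y\|$ and continuous, and it vanishes at $0$ if $y\perp\Hh_k$. Moreover,
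\[
\|\Psi(\tau)-\Psi(0)\|^2\le C\int\min\{1,\tau^2\jx^2\}\,\jx^{2k-\mu}|y|^2U\,dx .
\]
So \eqref{sym} holds with $\Lambda$ the image of $\jx^{2k-\mu}|y|^2U\,dx$ under $x\mapsto\jx$.

\emph{Case $(B_\mu)$.} After a rotation and a rescaling of $\tau$ we may assume $\omega=(0,\dots,0,1)$. Write $x=(x',t)$. We identify $\Phi(\tau)$ isometrically with $a(\xi)\hat\varphi(\xi,\phi(\xi)+\tau)\in L^2(\R^{n-1})$, where $\varphi=Uy$. Here $a\in C_c^\infty$, and $\phi$ is smooth with invertible Hessian near $\supp a$.

Let $q=(n+1)/(2\mu+2)$, and define $\pp\in[1,2)$ by $2/\pp=1+1/q$. By the inequalities of Schwarz and H\"older, $\sum_Q(\int_Q|\varphi|)^\pp\le C\|y\|^\pp$. Convolve $\varphi$ with a Schwartz function so that $\hat\varphi$ is unchanged on a large ball. This does not affect $\Phi$ on $[-\delta,\delta]$, and it ensures $\|\varphi\|_\pp\le C\|y\|$. Put $A(t)=\|\varphi(\cdot,t)\|_\pp$ and
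\[
Z_0(t)(\xi)=(2\pi)^{-n/2}a(\xi)e^{-it\phi(\xi)}\int e^{-ix'\cdot\xi}\varphi(x',t)\,dx' .
\]
Stationary phase gives $|\int e^{i(x'\cdot\xi+t\phi(\xi))}a^2d\xi|\le C(1+|t|)^{-(n-1)/2}$; see \cite[Chapter~VIII]{St}. We interpolate with Plancherel's theorem and use $(n-1)/(2q)=\mu+2/\pp'$, where $\pp'$ is the conjugate exponent. The result is
\begin{equation}\label{disp}
|(Z_0(t),Z_0(t'))|\le C(1+|t-t'|)^{-\mu-2/\pp'}A(t)A(t').
\end{equation}
The Hardy--Littlewood--Sobolev inequality, which is not needed if $\pp=1$, now gives the case $l=0$ of
\begin{equation}\label{mom}
\iint(1+|t-t'|)^{\mu-2l}\,|(Z_l(t),Z_l(t'))|\,dt\,dt'\le C\|y\|^2 .
\end{equation}
If \eqref{mom} holds with $2l\le\mu$, then $\int c(t)Z_l(t)\,dt$ converges in norm, as an improper integral, for every bounded $c$. Inner products of such integrals are the corresponding double integrals. In particular $\hat Z_l(\tau):=\int e^{-i\tau t}Z_l(t)\,dt$ is continuous and bounded by $C\|y\|$. By density, $\Phi=\hat Z_0$.

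Suppose that $2l\le\mu$, that \eqref{mom} holds, that $\Phi(\tau)=(i\tau)^l\hat Z_l(\tau)$, and that $y\perp\Hh_l$. For smooth $v$ we have $(v,\Phi(\tau))=\int\bar h\,e^{-i\tau t}y\,U\,dx$, where $h$ is of the form \eqref{waves} with $\alpha=0$. This is a $C^l$ function of $\tau$ whose derivatives of order at most $l$ vanish at $0$. Hence $\hat Z_l(0)=0$. If also $2l+2\le\mu$, put
\[
Z_{l+1}(t)=\int_{-\infty}^tZ_l=-\int_t^\infty Z_l .
\]
Use the first expression at $t$ and the second at $t'\ge t$. This gives
\begin{equation}\label{iter}
|(Z_{l+1}(t),Z_{l+1}(t'))|\le\iint_{s<t,\ s'>t'}|(Z_l(s),Z_l(s'))|\,ds\,ds' .
\end{equation}
Integrating over $s<t\le t'<s'$ yields \eqref{mom} for $l+1$. Integration by parts gives $\hat Z_l=i\tau\hat Z_{l+1}$.

By induction, $\Phi=\tau^k\Psi$ with $\Psi=i^k\hat Z_k$, and $\Psi(0)=0$ if $y\perp\Hh_k$. Put $B(t,t')=(Z_k(t),Z_k(t'))$. Then
\begin{equation}\label{cos}
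\tfrac12\big(\|\Psi(\tau)\|^2+\|\Psi(-\tau)\|^2\big)=\iint\cos\big(\tau(t-t')\big)B(t,t')\,dt\,dt' .
\end{equation}
So \eqref{sym} holds with $\Lambda$ the image of $|B|\,dt\,dt'$ under $(t,t')\mapsto1+|t-t'|$.

\emph{Proof of \eqref{end}.} Here $\mu=2k$ and $\int Z_k=0$. Normalize $\|A\|_\pp=1$, and let $A^*$ be the uncentered maximal function of $A$. For $0<\eta<1$ put $L(s)=\min\{\ln_+s,\ln(1/\eta)\}$. Uniformly in $s$ and $\eta$,
\[
\int_\eta^1\cos(\tau s)\frac{d\tau}\tau=\ln(1/\eta)-L(|s|)+O(1).
\]
Since $\int Z_k=0$, we have $\iint c(t)B(t,t')\,dt\,dt'=0$ for every bounded $c$. Following the idea of \cite{LSWW}, we subtract $c(t)=\ln(1/\eta)-L(A^*(t)^{-\pp})$. Using \eqref{cos} and $|L(s)-L(s')|\le|\ln(s/s')|$, and letting $\eta\to0$, we get
\begin{equation}\label{log}
\int_{-1}^1\|\hat Z_k(\tau)\|^2\frac{d\tau}{|\tau|}\le C\iint\Big(1+\big|\ln\big(|t-t'|A^*(t)^\pp\big)\big|\Big)|B(t,t')|\,dt\,dt' .
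\end{equation}
It remains to bound the right side by a constant. If $k\ge1$, then \eqref{disp} and $k$ applications of \eqref{iter} give
\begin{equation}\label{B}
|B(t,t')|\le C\iint_{[s,s']\ni t,t'}(s'-s)^{-2-2/\pp'}A(s)A(s')\,ds\,ds' .
\end{equation}

Suppose first that $\pp>1$. Then $|B(t,t')|\le C|t-t'|^{-2/\pp'}A^*(t)A^*(t')$. For $k=0$ this follows from \eqref{disp}, and for $k\ge1$ from a dyadic decomposition of $s'-s$ in \eqref{B}. For small $\theta>0$, the right side of \eqref{log} is therefore at most
\[
C\sum_\pm\iint|t-t'|^{-2/\pp'\pm\theta}A^*(t)^{1\pm\pp\theta}A^*(t')\,dt\,dt' .
\]
Since $\|A^*\|_\pp\le C$ and $(1/\pp\pm\theta)+1/\pp+(2/\pp'\mp\theta)=2$, this is bounded by the Hardy--Littlewood--Sobolev inequality.

If $\pp=1$, then $2k=(n-1)/2>0$, so \eqref{B} applies. Let $I=[s,s']$. For $t\in I$ we have $|I|A^*(t)\ge\int_IA$. By the weak type $(1,1)$ bound for $A^*$, the mean of $\ln_+(|I|A^*)$ over $I$ is bounded. So is the mean of $|\ln(|t-t'|/|I|)|$ over $I\times I$. Hence the right side of \eqref{log} is at most
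\[
C\iint_{s<s'}\Big(1-\ln\int_s^{s'}A\Big)A(s)A(s')\,ds\,ds'=C\iint_{0<v<v'<1}\big(1-\ln(v'-v)\big)\,dv\,dv',
\]
which is finite.
\end{proof}

\end{document}
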